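\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=black]{hyperref}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\pathsT}{\paths_T}
\newcommand{\pathsTw}{\paths_T^\ast}
\newcommand{\T}{\mathcal{T}}

\title{Abstract flows over time:\\ A short proof of max flow/min cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
An \emph{abstract network} is a family of ordered sets, called paths, in which one can switch from one path to another at any common element. Kappmeier, Matuschke, and Peis proved that Ford and Fulkerson's max flow/min cut theorem for \emph{flows over time} holds in every abstract network, and that one static weighted flow problem yields both optima. Their proof relies on Hoffman's total dual integrality theorem and on a reduction to networks in which switching preserves order.

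We give a proof that needs neither. It consists of linear programming duality, one application of the switching property, and an average over shifts of the time axis. It also covers waiting at intermediate elements, and it turns every optimal dual solution, integral or not, into a minimum cut over time.
\end{abstract}

\section{Introduction}

When flow needs time to cross a network, a solution has to say when each route is used, and the number of time steps can be exponential in the input size. Ford and Fulkerson~\cite{ford62} showed that this does not make the maximum flow problem harder: it is optimal to compute one suitable static flow and to repeat it for as long as time permits. See~\cite{skutella09} for the theory of \emph{flows over time} that grew out of this result.

The static max flow/min cut theorem needs much less than a graph. Hoffman~\cite{hoffman74} derived it from a single \emph{switching property} of the paths, as a consequence of a total dual integrality (TDI) theorem for supermodular path weights. Combinatorial algorithms for his \emph{abstract flows} are due to McCormick~\cite{mccormick96} and to Martens and McCormick~\cite{martens08}. Kappmeier, Matuschke, and Peis~\cite{kmp} joined the two lines of research by proving max flow/min cut for \emph{abstract flows over time}.\footnote{All comparisons refer to the arXiv version of~\cite{kmp}. We did not have access to the journal version.} They first apply Hoffman's theorem to obtain an integral dual solution, from which they build a candidate cut. They then show, by a series of extremal arguments, that paths can be deleted from the network until switching preserves the order of elements. Finally, they take a shortest path that avoids the cut and construct a shorter one, together with a new timetable for it.

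\subsubsection{Our contribution}
We prove the same theorem without any of these three steps. The only result we use without proof is LP duality. We show directly that the cut of~\cite{kmp} meets every path, in a given network and for any choice of switching paths. This argument works for real-valued times, so the cut can be shifted along the time axis. Averaging over the shifts then determines its capacity, even if the dual solution is fractional. Thus supermodularity and TDI drop out of the proof, and the static max flow/min cut theorem for abstract networks becomes a special case instead of an ingredient.

Several of the ideas are borrowed. The flow, the formula for the cut, and the choice of the last element that a path does not reach too early are taken from~\cite{kmp}. The step of passing to the first element of a switched path outside a shortest prefix is due to Matuschke~\cite[Lemma~5]{matuschke22}, who used it for a static problem, the decomposition of probability marginals. Our average is the familiar rounding of distance labels at a random threshold, which also appears in~\cite[Theorem~4]{matuschke22}; here the threshold is repeated with period one. What we add is the observation that these pieces form a complete proof, in which both the structure theory of~\cite{kmp} and Hoffman's theorem are unnecessary.

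\subsubsection{Structure of this paper}
We recall the static model below and the model over time in Section~\ref{sec:time}. Section~\ref{sec:construct} constructs the flow and the cut and compares their values. Section~\ref{sec:proof} verifies that the cut meets all paths, which finishes the proof. Section~\ref{sec:oracle} is a supplement on networks that are given by an oracle.

\subsection*{Background on abstract flows}

Let $E$ be a finite set of \emph{elements} and $\paths$ a finite family of \emph{paths}, each a nonempty subset $P \subseteq E$ with a linear order $<_P$. For $e \in P$, let $(P,e)$ and $(e,P)$ be the sets of elements strictly before and strictly after $e$ on $P$, and let $[P,e] := (P,e) \cup \{e\}$. We call $(E,\paths)$ an \emph{abstract network} if it has the \emph{switching property}: for all $Q,P \in \paths$ and $e \in Q \cap P$, there is a path
\[
Q \times_e P \subseteq [Q,e] \cup (e,P).
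\]
Nothing is assumed about the order of this path. For $v \in \mathbb{R}^E$ and $A \subseteq E$ we write $v(A) := \sum_{e \in A} v(e)$.

Given capacities $c \in \mathbb{R}_+^E$ and weights $r \in \mathbb{R}^\paths$, the \emph{maximum weighted abstract flow problem} and its dual are
\begin{gather*}
\textstyle \max \big\{ \sum_{P \in \paths} r(P)x(P) \;:\; x \in \mathbb{R}_+^\paths,\ \sum_{P \ni e} x(P) \leq c(e) \text{ for all } e \in E \big\},\\
\textstyle \min \big\{ \sum_{e \in E} c(e)y(e) \;:\; y \in \mathbb{R}_+^E,\ y(P) \geq r(P) \text{ for all } P \in \paths \big\}.
\end{gather*}
Both programs are feasible. By LP duality, they have optimal solutions of equal value.

\section{Abstract networks over time}\label{sec:time}

We now add \emph{transit times} $\tau \in \mathbb{Z}_+^E$ and a \emph{time horizon} $T \in \mathbb{Z}_+$. Let $\T := \{0,\dots,T-1\}$ and $E_T := E \times \T$. A \emph{schedule} for a path $P$ assigns an entry time $\gamma(e) \in \mathbb{R}_+$ to each $e \in P$ such that
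\begin{equation}\label{eq:schedule}
\gamma(e) + \tau(e) < T \qquad \text{and} \qquad \gamma(e) + \tau(e) \leq \gamma(f) \ \text{ for all } f \in (e,P).
\end{equation}
A path with an integral schedule is a \emph{temporal path with waiting}, and we identify it with the set $\{(e,\gamma(e)) : e \in P\} \subseteq E_T$. Let $\pathsTw$ be the family of all of these. The subfamily $\pathsT$ of \emph{temporal paths} consists of those that never wait after they start. These are the paths $P_t$ with schedule $\gamma(e) = t + \tau((P,e))$, where $t$ is an integer with $0 \leq t < T - \tau(P)$. Both families are those of~\cite{kmp}, where schedules are described by their waiting times.

An \emph{abstract flow over time} assigns nonnegative amounts to the members of $\pathsT$ so that each $(e,\theta) \in E_T$ carries a total of at most $c(e)$. Its \emph{value} is the sum of all amounts. An \emph{abstract cut over time} is a set $C \subseteq E_T$ that meets every member of $\pathsT$. Its \emph{capacity} is $c(C) := \sum_{(e,\theta) \in C} c(e)$. Flows and cuts \emph{with waiting} are defined by using $\pathsTw$ in place of $\pathsT$.

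\begin{lemma}\label{lem:weak}
In either model, the value of a flow is at most the capacity of a cut.
\end{lemma}
\begin{proof}
Charge the flow on each temporal path to one of its members in the cut. Each $(e,\theta)$ is charged at most $c(e)$.\qed
\end{proof}

The family $\pathsT$ need not have the switching property~\cite{kmp}, so the static theory does not apply to it. The two theorems we prove state that the bound is attained nevertheless.

\begin{theorem}[Kappmeier, Matuschke, and Peis~\cite{kmp}]\label{thm:main}
In every abstract network, the largest value of an abstract flow over time is equal to the smallest capacity of an abstract cut over time. An optimal flow and an optimal cut can both be computed from a primal and dual solution of one static maximum weighted abstract flow problem.
\end{theorem}

\begin{theorem}[Kappmeier, Matuschke, and Peis~\cite{kmp}]\label{thm:waiting}
Some abstract flow over time that does not wait is maximum among all flows with waiting.
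\end{theorem}

\section{Constructing the flow and the cut}\label{sec:construct}

Consider the static problem with weights $r(P) := T - \tau(P)$. Let $\tilde{x}$ and $\tilde{y}$ be arbitrary optimal primal and dual solutions, and let $V$ be their common value. The \emph{temporally repeated} flow $x^\ast$ sends $\tilde{x}(P)$ along every $P_t \in \pathsT$.

\begin{lemma}\label{lem:flow}
$x^\ast$ is an abstract flow over time of value $V$.
\end{lemma}
\begin{proof}
For each path $P \ni e$, at most one copy $P_t$ contains $(e,\theta)$. So $(e,\theta)$ carries at most $\sum_{P \ni e} \tilde{x}(P) \leq c(e)$. A path with $r(P) \geq 0$ has exactly $r(P)$ copies, and a path with $r(P) < 0$ has $\tilde{x}(P) = 0$ by optimality. Hence the value is $\sum_P r(P)\tilde{x}(P) = V$.\qed
\end{proof}

For the cut, give the elements the lengths $\ell := \tau + \tilde{y} \geq 0$. Feasibility of $\tilde{y}$ says that
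\begin{equation}\label{eq:long}
\ell(P) \geq T \qquad \text{for all } P \in \paths.
\end{equation}
Label each element with the length of a shortest prefix leading to it, and block it for $\tilde{y}(e)$ time units from then on:
\[
\alpha(e) := \min_{Q \in \paths :\, e \in Q} \ell((Q,e)), \qquad
I(e) := \big[\alpha(e),\, \alpha(e) + \tilde{y}(e)\big) \subseteq \mathbb{R}.
\]
If $e$ lies on no path, then $\alpha(e) = \infty$ and $I(e) = \emptyset$. Our cut is
\[
C := \{(e,\theta) \in E_T : \theta \in I(e)\}.
\]

\begin{theorem}\label{thm:block}
For every path $P$ and every schedule $\gamma$ for $P$, integral or not, there is an element $e \in P$ with $\gamma(e) \in I(e)$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. Since $\tilde{y}$ may be fractional, $I(e)$ can contain more than $\tilde{y}(e)$ integers, so we still have to determine the capacity of $C$. This is where we use non-integral schedules.

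\begin{corollary}\label{cor:cut}
$C$ meets every member of $\pathsTw$ and has capacity $V$.
\end{corollary}
\begin{proof}
For $\lambda \in [0,1)$ let $C_\lambda := \{(e,\theta) \in E_T : \theta + \lambda \in I(e)\}$, so that $C = C_0$. If $\gamma$ is an integral schedule, then $\gamma(e) + \tau(e) \leq T-1$ for all $e$ on its path, and so $\gamma + \lambda$ is a schedule too. By Theorem~\ref{thm:block}, $C_\lambda$ therefore meets every member of $\pathsTw$. Lemmas~\ref{lem:weak} and~\ref{lem:flow} give $c(C_\lambda) \geq V$ for all $\lambda$. On the other hand, with $|\cdot|$ denoting the length of an interval,
\[
\int_0^1 c(C_\lambda)\, d\lambda \;=\; \sum_{e \in E} c(e)\, \big|I(e) \cap [0,T)\big| \;\leq\; \sum_{e \in E} c(e)\tilde{y}(e) \;=\; V.
\]
Thus $c(C_\lambda) = V$ for almost all $\lambda$. As the intervals $I(e)$ are closed on the left and open on the right, $C_\lambda = C$ for all sufficiently small $\lambda$. Hence $c(C) = V$.\qed
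\end{proof}

So $x^\ast$ is a flow and $C$ is a cut in both models, and the value of $x^\ast$ equals the capacity of $C$. By Lemma~\ref{lem:weak}, they are optimal in both models. Since they were constructed from $\tilde{x}$ and $\tilde{y}$, Theorems~\ref{thm:main} and~\ref{thm:waiting} follow.

\section{Proof of Theorem~\ref{thm:block}}\label{sec:proof}

Let $e$ be the last element of $P$ with $\alpha(e) \leq \gamma(e)$. It exists because the first element of $P$ has label $0$. We claim that $\gamma(e) \in I(e)$.

Suppose instead that $\gamma(e) \geq \alpha(e) + \tilde{y}(e)$, and let $Q$ be a path attaining the minimum in the definition of $\alpha(e)$. By~\eqref{eq:schedule},
\[
\ell([Q,e]) \;=\; \alpha(e) + \tilde{y}(e) + \tau(e) \;\leq\; \gamma(e) + \tau(e) \;<\; T.
\]
By~\eqref{eq:long}, the path $R := Q \times_e P$ is too long to be contained in $[Q,e]$. Let $f$ be the first element of $R$, in the order $<_R$, outside $[Q,e]$. Then $f \in (e,P)$ and $(R,f) \subseteq [Q,e]$, so
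\[
\alpha(f) \;\leq\; \ell((R,f)) \;\leq\; \ell([Q,e]) \;\leq\; \gamma(e) + \tau(e) \;\leq\; \gamma(f).
\]
As $f$ comes after $e$ on $P$, this contradicts the choice of $e$.\qed

\section{Computing the cut with an oracle}\label{sec:oracle}

The proof of Theorems~\ref{thm:main} and~\ref{thm:waiting} is complete. As in~\cite{kmp}, it defines $\alpha$ by a minimum over all paths, which is easy to evaluate if the paths are listed. Suppose instead that we only have the oracle of~\cite{mccormick96}: given $F \subseteq E$, it returns a path contained in $F$ together with its order, or reports that there is none. We show that, given $\tilde{y}$, a minimum cut over time can be found with at most $2|E|+1$ queries. The procedure is a variant of Matuschke's adaptation of Dijkstra's algorithm to abstract networks~\cite{matuschke22}.

Assume $T > 0$. Any labels $\alpha$ with the following two properties can replace those of Section~\ref{sec:construct}.
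\begin{enumerate}
\item[(a)] Every path contains an element with label $0$.
\item[(b)] If $e \in P$ and $\alpha(e) + \ell(e) < T$, then $\alpha(f) \leq \alpha(e) + \ell(e)$ for some $f \in (e,P)$.
\end{enumerate}
Indeed, in Section~\ref{sec:proof}, (a) provides $e$ and (b) provides $f$, and Corollary~\ref{cor:cut} uses nothing else about $\alpha$.

Start with the set $U := E$ of unlabeled elements and a list containing the single pair $(\emptyset, 0)$. As long as the list contains a pair $(A,d)$ with $d < T$, take one with smallest $d$ and query $A \cup U$.
\begin{itemize}
\item If there is no path in $A \cup U$, delete the pair.
\item If a path $R$ is returned, let $f$ be its first element outside $A$. Set $\alpha(f) := d$, remove $f$ from $U$, and add the pair $([R,f],\, d + \ell(f))$ to the list.
\end{itemize}
Elements that remain in $U$ receive the label $\infty$.

By induction, every pair satisfies $\ell(A) \leq d$: this inequality and~\eqref{eq:long} ensure that $f$ exists, and $(R,f) \subseteq A$ passes it on to the new pair. Each query labels an element or deletes one of at most $|E|+1$ pairs, which gives the bound on the number of queries. The selected values $d$ never decrease. Hence, when $(A,d)$ is deleted, every path has an element outside $A$ with label at most $d$. For the pair $(\emptyset,0)$, this yields (a). For (b), apply it to the pair $([Q,e],\, \alpha(e) + \ell(e))$ created when $e$ was labeled, and to the path $Q \times_e P$.

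\section{Conclusion}

Max flow/min cut over time in abstract networks follows from LP duality and a single switch. For $T = 1$ and $\tau \equiv 0$, the argument proves the static max flow/min cut theorem for abstract networks as well. It does not give the existence of an integral maximum flow for integral capacities. That statement is not part of Theorem~\ref{thm:main}, and for it one still appeals to Hoffman~\cite{hoffman74}.

\end{document}
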